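\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Rig}{\mathrm{Rig}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title[Motivic Iterated Integrals in Higher Dimension]{Motivic Iterated Integrals in Higher Dimension and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jafari constructed elements of the Bloch--K\v r\'\i\v z Hopf algebra for iterated integrals on the line. He asked for the same on any smooth variety whose compactification has no first cohomology, assuming that all words in logarithmic forms are integrable. We answer this question and then study it without that assumption. On open subsets of rationally connected varieties, the torsor of paths is a mixed Tate motive over a number field, and each iterated integral is motivic over an algebraically closed field. Over $\C$ the first statement, already for open subsets of the plane and integrals of length three, is equivalent to the rigidity conjecture for indecomposable $K_3$. For general varieties we find the exact conditions in lengths two and three.
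\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bloch and K\v r\'\i\v z \cite{BK} attach to a field $F$ a commutative differential graded algebra (DGA) $\N_F=\oplus\N^i(r)$ of algebraic cycles. Its cohomology is the motivic cohomology $H^i(F,r)$, and their mixed Tate motives are the graded comodules over $\chi_F=H^0B(\N_F)$. Throughout, groups of units, cycles and cohomology classes are tensored with $\Q$.

Continuing \cite{GGL} and \cite{FJ}, Jafari \cite{J} built elements of $\chi_F$ for three families of iterated integrals on the affine line, and identified their Hodge realizations. His introduction asks for the same in any dimension.

Let $F\subset\C$. Let $X$ be a smooth, geometrically connected, quasi-projective variety over $F$, with smooth projective compactification $\bar X$, and put $V=\cO(X)^*/F^*$. We always assume:
\begin{equation}\tag{$*$}
H^1(\bar X(\C),\Q)=0\qquad\mbox{and}\qquad V=\cO(X_\C)^*/\C^*.
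\end{equation}
The second condition excludes Artin motives, and is automatic if $F$ is algebraically closed. For $a,b\in X(F)$, the truncated torsor of paths $\Pi^N(X;a,b)$ is a mixed Hodge--Tate structure (MHTS). A word $w\in V^{\otimes N}$ is \emph{integrable} if it is killed by applying $f\otimes g\mapsto d\log f\wedge d\log g$ to any two adjacent slots. Such a word frames $\Pi^N(X;a,b)$, and the resulting framed MHTS $\I_X^{\mathcal H}(a;w;b)$ corresponds to the iterated integral $\int_a^bw$.

We call a MHTS \emph{motivic over $F$} if it is the Hodge realization of an iterated extension of Tate objects in Voevodsky's category over $F$. A framed MHTS is motivic if it is equivalent to a framing of such a realization. These extensions are given by matrices of cycles in $\N_F^1$, so they yield comodules over $\chi_F$, and their framings yield elements of $\chi_F$ (Appendix A).

The question in \cite{J} is whether $\I_X^{\mathcal H}(a;w;b)$ is motivic when $W_{-4}H_2(X)=0$, in which case all words are integrable. Part (1) below answers it. Parts (2) and (3) remove this hypothesis.

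\begin{thm}\label{A}
Let $X$ satisfy $(*)$, and let $a,b\in X(F)$ and $N\ge1$.
\begin{enumerate}
\item If $W_{-4}H_2(X)=0$, then $\Pi^N(X;a,b)$ is motivic over $F$.
\item If $\bar X$ is rationally connected and $F$ is a number field, then $\Pi^N(X;a,b)$ is motivic over $F$.
\item If $\bar X$ is rationally connected and $F$ is algebraically closed, then $\I_X^{\mathcal H}(a;w;b)$ is motivic over $F$ for every integrable word $w$.
\end{enumerate}
\end{thm}

One would like $\Pi^N(X;a,b)$ to be motivic under $(*)$ alone. Our main purpose is to show what this requires. Consider the following statements for $n,r\ge2$. Both are predicted by Beilinson's conjectures on mixed motives.
\begin{itemize}
\item[$(\Rig_n)$] The map $H^1(\bar\Q,n)\to H^1(\C,n)$ is onto.
\item[$(U_r)$] Every class in $H^2(\bar F(X),r)$ without residues on $\bar X_{\bar F}$ lies in $H^2(\bar F,r)$.
\end{itemize}
The statement $(\Rig_2)$ is the open rigidity conjecture $K_3^{ind}(\bar\Q)_\Q=K_3^{ind}(\C)_\Q$.

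\begin{thm}\label{B}
Let $X$ satisfy $(*)$ over any $F\subset\C$, and let $a,b\in X(F)$.
\begin{enumerate}
\item If $(U_2)$ holds, then $\Pi^2(X;a,b)$ is motivic over $F$.
\item If $(U_2)$, $(U_3)$ and $(\Rig_2)$ hold, then so is $\Pi^3(X;a,b)$.
\item If all $(U_r)$ and all $(\Rig_n)$ hold, then so is every $\Pi^N(X;a,b)$.
\end{enumerate}
All the $(U_r)$ hold if $CH_0(\bar X_\C)=\Q$.
\end{thm}

The next theorem shows that the restriction on the field in Theorem \ref{A}(2) or (3) cannot be dropped without proving the rigidity conjecture.

\begin{thm}\label{C}
The following are equivalent, where $a,b$ run over all rational points.
\begin{enumerate}
\item $(\Rig_2)$ holds.
\item $\Pi^3(X;a,b)$ is motivic over $F$, for every $F\subset\C$ and every $X$ satisfying $(*)$ with $CH_0(\bar X_\C)=\Q$.
\item $\Pi^3(X;a,b)$ is motivic over $\C$ for every open $X\subset\A^2_\C$.
\item $\I_X^{\mathcal H}(a;w;b)$ is motivic over $F$, for every $F\subset\C$, every open $X\subset\A_F^2$ satisfying $(*)$ and every integrable word $w$ of length three.
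\end{enumerate}
\end{thm}

\begin{thm}\label{D}
Let $\bar X$ be a connected smooth projective complex variety with $H^1(\bar X,\Q)=0$. Then $\Pi^2(X;a,b)$ is motivic over $\C$ for all open $X\subset\bar X$ and all $a,b$ if and only if $(U_2)$ holds. The same statement for $\Pi^3$ holds for all such $\bar X$ if and only if $(\Rig_2)$ holds and all such $\bar X$ satisfy $(U_2)$ and $(U_3)$.
\end{thm}

Thus we do not prove the statement under $(*)$ alone, and we prove that the hypotheses of Theorem \ref{B} are necessary only for $N\le3$. Our base points lie in $X$. We use the Hodge realization of Voevodsky motives, and do not compare it with the one defined by chains in \cite{BK}.

\begin{rem}
The closest earlier work is that of Deligne and Goncharov \cite{DG}. They treat punctured lines, for which we claim nothing new, and unirational varieties over number fields (their Theorem 4.13). The proof of Theorem \ref{A}(2) is their argument with subquotients, together with the observation that any chain of rational curves detecting the units is enough. Restriction to rational curves also occurs in \cite[Proposition 5.12]{G}. A mixed Tate fundamental group is obtained in \cite{EL}, \cite{L2}, \cite{Iw} and \cite{DS} when the whole motive of $X$ is Tate and Beilinson--Soul\'e vanishing holds.

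Theorem \ref{B} adapts the usual inductive construction of a universal unipotent connection, and uses the decomposition of the diagonal of \cite{BS}. The necessity in Theorems \ref{C} and \ref{D} uses a tensor Massey product, as in \cite{P}, and a theorem of Bolbachan \cite{Bo}. I know of no earlier form of these equivalences.
\end{rem}

\section{The Algebra of Integrable Words}

\begin{defn}
Let $R\subset V\otimes V$ be the kernel of $f\otimes g\mapsto d\log f\wedge d\log g\in\Omega^2_{F(X)/F}$. Put
$$P_0=\Q,\qquad P_1=V,\qquad P_n=\bigcap_{i+j=n-2}V^{\otimes i}\otimes R\otimes V^{\otimes j}.$$
The duals $A_n=P_n^*$ form the algebra $A=A(X)=T(V^*)/(R^\perp)$. We write $\omega=\sum x_j\otimes f_j\in A_1\otimes V$ for the canonical element.
\end{defn}

Right multiplication by $\omega$ is dual to the inclusion $\iota:P_n\hookrightarrow P_{n-1}\otimes V$. For $n\ge1$ we have
\begin{equation}\label{cap}
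P_{n+1}=(P_n\otimes V)\cap(P_{n-1}\otimes R).
\end{equation}
A motivic cohomology class is called \emph{constant} if it comes from the base field.

\begin{lem}\label{fields}
Let $K\subset L$ be fields of characteristic zero. Then $H^i(K,r)\to H^i(L,r)$ is injective. If $\xi\in H^i(K,r)$ maps into $H^{i-1}(L,r-1)\cdot K^*$, then $\xi\in H^{i-1}(K,r-1)\cdot K^*$.
\end{lem}
{\bf Proof.} A relation $\xi=\sum\beta_jf_j$ over $L$, possibly with an empty sum, holds over some smooth $K$-variety. Restrict it to a closed point, apply the transfer to $K$, and divide by the degree.\qed

\begin{lem}\label{res}
Let $f_j,g_j$ be units on $X$ and let $\alpha_j\in H^i(F,r)$. Choose a compactification of $X_{\bar F}$ whose boundary has simple normal crossings.
\begin{enumerate}
\item If $\sum f_j\alpha_j$ has no residues, then $\sum f_j\otimes\alpha_j=0$ in $V\otimes H^i(F,r)$.
\item If $\sum f_jg_j\alpha_j$ has no double residues, then $\sum f_j\otimes g_j\otimes\alpha_j\in R\otimes H^i(F,r)$.
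\end{enumerate}
\end{lem}
{\bf Proof.} Up to sign, the residue of $f\alpha$ along $D$ is $v_D(f)\alpha$. The double residue of $fg\alpha$ along a component of $D\cap D'$ is $(v_D(f)v_{D'}(g)-v_{D'}(f)v_D(g))\alpha$. By Lemma \ref{fields}, we may expand the $\alpha_j$ in a basis and argue with each coefficient.

For (1), an element of $V$ is determined by its divisor. For (2), let $\theta$ be a combination of forms $d\log f\wedge d\log g$ without double residues. Its class lies in $W_3H^2(X(\C))$. It also lies in the image of $H^1\otimes H^1$, which is pure of weight $4$ by $(*)$. So the class is zero. Logarithmic forms inject into cohomology, hence $\theta=0$.\qed

\section{Construction of the Cycles}

For $r\ge3$ put $H^2(X,r)^0=H^2(X,r)$, and let $H^2(X,2)^0$ be the kernel of $d\log:H^2(X,2)\to\Omega^2_{F(X)/F}$.

\begin{defn}
We say that $X$ satisfies $(C_r)$ if
$$H^2(X,r)^0=H^2(F,r)+\cO(X)^*\cdot H^1(F,r-1).$$
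It satisfies $(C_r')$ if the two sides have the same image in $H^2(F(X),r)$.
\end{defn}

The cycle algebra $\cZ_X$ and the notion of a flat matrix are recalled in Appendix A.

\begin{prop}\label{cycles}
Let $a,b\in X(F)$. Assume $(C_r)$ for $2\le r<N$, and assume $(C_N')$ if $N\ge2$. Then there are an open $X'\subset X$ containing $a,b$ and a flat matrix $\Gamma$ on $A_{\le N}$ over $\cZ_{X'}$ such that:
\begin{enumerate}
\item modulo constants, the class of $\Gamma_1$ is right multiplication by $\omega$;
\item the row of $\Gamma$ indexed by $A_0$ restricts to zero at $a$.
\end{enumerate}
\end{prop}
{\bf Proof.} Suppose first that $(C_N)$ also holds. We construct $\Gamma$ on $X$ by induction on $N$, starting from $\Gamma=0$ on $A_0$. Fix a splitting $H^1(X,1)=F^*\oplus V$.

Let $\Gamma$ be given on $A_{\le N-1}$. It acts on columns through maps $\Gamma_s:P_n\to P_{n-s}\otimes\cZ_X^1(s)$. By (1) we have $[\Gamma_1]=\iota+c$, where $c$ has entries in $F^*$. The operator $\nabla=d+\Gamma$ has square zero. For each $w$ in a basis of $P_N$ we must supply a new column
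$$\gamma=\gamma_1+\dots+\gamma_N,\qquad\gamma_r\in P_{N-r}\otimes\cZ_X^1(r),$$
with $\nabla\gamma=0$, with $[\gamma_1]=\iota w$ modulo constants, and with $a^*\gamma_N=0$.

Start with a cocycle $\gamma_1$ representing $\iota w$. Let $2\le r\le N$, and suppose that $\nabla(\gamma_1+\dots+\gamma_{r-1})$ vanishes in Adams degrees less than $r$. Its component in degree $r$ is
$$o=\sum_{s=1}^{r-1}\Gamma_s\gamma_{r-s}.$$
The equation $\nabla^2=0$ in Adams degrees $r$ and $r+1$ gives $do=0$ and, when $r<N$,
\begin{equation}\label{bianchi}
(\iota+c)[o]=0\quad\mbox{in}\quad P_{N-r-1}\otimes H^3(X,r+1).
\end{equation}
If $r=2$ then $d\log[o]=0$, because $w\in P_{N-2}\otimes R$. So in all cases $(C_r)$ allows us to write
$$[o]=o_0+o_1,\qquad o_0\in P_{N-r}\otimes H^2(F,r),\quad o_1\in P_{N-r}\otimes V\otimes H^1(F,r-1).$$

We claim that $o_1=\iota\beta$ for some $\beta\in P_{N-r+1}\otimes H^1(F,r-1)$. For $r=N$ this is clear. For $r<N$, the only term of (\ref{bianchi}) that can have double residues is $\iota o_1$. The claim then follows from Lemma \ref{res}(2) and (\ref{cap}).

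Subtract from $\gamma_{r-1}$ a constant cocycle representing $\beta$. This preserves the equations in degrees less than $r$, and replaces $[o]$ by $o_0-c\beta$. So we may assume that $[o]$ is constant. If $r<N$, then (\ref{bianchi}) and Lemma \ref{res}(1) give $\iota[o]=0$, and $[o]=0$ since $\iota$ is injective. If $r=N$, then $a^*o=0$ by (2), and again $[o]=0$.

Choose $\gamma_r$ with $d\gamma_r=-o$ and continue. At the end $a^*\gamma_N$ is a constant cocycle, which we subtract from $\gamma_N$. This completes the induction.

Condition $(C_N)$ was used only to decompose $[o]$ for the last entry of the last columns. Under $(C_N')$ this decomposition holds at the generic point. It then holds on a neighborhood $X'$ of $\{a,b\}$, because the motivic cohomology of a smooth semilocal scheme injects into that of its function field. We carry out the last step on $X'$.\qed

\begin{lem}\label{generic}
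Assume $(U_r)$, and assume $(\Rig_{r-1})$ if $r\ge3$. Then $(C'_r)$ holds.
\end{lem}
{\bf Proof.} Since Galois acts trivially on $V$, averaging reduces us to $F=\bar F$. Note that $(\Rig_n)$ gives $H^1(L,n)=H^1(\bar\Q,n)$ for every field $L\supset\bar\Q$. Indeed, each class is defined over a countable subfield, which embeds in $\C$, and Lemma \ref{fields} applies.

Let $\xi\in H^2(X,r)^0$, and let $\alpha_i\in H^1(F(D_i),r-1)$ be its residues along the boundary divisors. They are constant. For $r\ge3$ this was just observed, and for $r=2$ it follows from $d\log\alpha_i=0$.

Reciprocity on a general complete intersection curve $C\subset\bar X$ gives $\sum(C\cdot D_i)\alpha_i=0$. By the Hodge index theorem, such curves detect numerical equivalence of divisors. By $(*)$, a numerically trivial divisor has a principal multiple. Hence $\sum D_i\otimes\alpha_i$ lies in $\mathrm{div}(V)\otimes H^1(F,r-1)$. After subtracting an element of $\cO(X)^*\cdot H^1(F,r-1)$, the class $\xi$ has no residues, and $(U_r)$ applies.\qed

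\begin{lem}\label{global}
Condition $(C_2')$ implies $(C_2)$. If all $(\Rig_n)$ hold, then $(C_r')$ implies $(C_r)$ for every $r\ge2$.
\end{lem}
{\bf Proof.} By the coniveau spectral sequence, $H^2(X,r)\to H^2(F(X),r)$ is injective if $H^{2-2p}(F(x),r-p)=0$ for all points $x$ of codimension $p\ge1$. This is true for $r=2$.

For the second statement it suffices to show that $H^{1-j}(L,n)=0$ for $j,n\ge1$, and we may assume $L\supset\bar\Q$. If $\eta$ were a nonzero class there, then $\eta\cdot t_1\cdots t_j\in H^1(L(t_1,\dots,t_j),n+j)$ would have a nonzero iterated residue. This contradicts $(\Rig_{n+j})$.\qed

\section{The Hodge Realization}

\begin{thm}\label{real}
Under the hypotheses of Proposition \ref{cycles}, the motive defined by $b^*\Gamma$ has Hodge realization $\Pi^N(X;a,b)$, by an isomorphism that is the identity on $A_{\le N}$. This holds for every embedding of $F$ in $\C$.
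\end{thm}
{\bf Proof.} The matrix $\Gamma$ realizes to an admissible unipotent variation $\mathbb V$ on $X'(\C)$, with graded pieces $A_n(n)$. Property (2) gives a morphism $\Q(0)\to\mathbb V_a$ lifting $1\in A_0$. By (B2), parallel transport of this vector is a morphism of Hodge structures
$$\Pi^N(X';a,b)\longrightarrow\mathbb V_b.$$
The two-step subquotients of $\mathbb V$ are Kummer variations. So property (1) shows that a loop acts on $\gr\,\mathbb V$ through right multiplication by its class in $H_1(X)=A_1$. The graded map of our morphism is therefore the natural surjection $A(X')_{\le N}\to A(X)_{\le N}$.

This is also the graded map of $\Pi^N(X';a,b)\to\Pi^N(X;a,b)$. By (B3) the two surjections have the same kernel. The construction of $\Gamma$ did not use the embedding of $F$.\qed

\medskip
{\bf Proof of Theorem \ref{B}.} Parts (1)--(3) follow from Lemmas \ref{generic} and \ref{global} and Theorem \ref{real}.

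Suppose $CH_0(\bar X_\C)=\Q$, and put $L=\bar F(X)$. By \cite{BS}, the generic point is equal in $CH_0(\bar X_L)$ to a point $x\in\bar X(\bar F)$. A class $\xi$ without residues can be evaluated on zero-cycles of $\bar X_L$, compatibly with rational equivalence \cite[\S2]{M}. Its value at the generic point is $\xi$, and its value at $x$ is constant. This proves $(U_r)$.\qed

\section{Chains of Rational Curves}

A \emph{split line} over $F$ is a curve $U=\PP^1\setminus S$, with $S\subset\PP^1(F)$ finite and nonempty. By localization it satisfies every $(C_r)$, so Theorem \ref{real} applies to it for all $N$. A \emph{chain} from $a$ to $b$ consists of morphisms $\phi_i:U_i\to X$ from split lines and points $c_i,c_i'\in U_i(F)$, for $1\le i\le q$, such that
$$\phi_1(c_1)=a,\qquad\phi_i(c_i')=\phi_{i+1}(c_{i+1}),\qquad\phi_q(c_q')=b.$$
It \emph{detects units} if $V\to\oplus_iV(U_i)$ is injective.

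\begin{prop}\label{chain}
\begin{enumerate}
\item If there is a chain from $a$ to $b$ over $F$, then every $\I^{\mathcal H}_X(a;w;b)$ is motivic over $F$.
\item If $F$ is a number field and some chain from $a$ to $b$ over $\bar F$ detects units, then every $\Pi^N(X;a,b)$ is motivic over $F$.
\end{enumerate}
\end{prop}
{\bf Proof.} Let $M$ be the tensor product of the motives realizing $\Pi^N(U_i;c_i,c_i')$. Composition of paths is a morphism $p$ from the realization of $M$ to $\Pi^N(X;a,b)$. Its graded map multiplies the images of the algebras $A(U_i)$ in $A$. So $M$, framed by $1$ and $w\circ\gr\,p$, proves (1).

In (2), the chain is defined over a finite Galois extension $F'/F$, and the images of the $A_1(U_i)$ span $A_1$. Replace the chain by one that runs through it back and forth, passing forward at least $N$ times. Then $\gr\,p$ is onto.

The kernel of $\gr\,p$ does not depend on the embedding $\tau:F'\to\C$, and for each $\tau$ it comes from a Hodge substructure. By (B5) it comes from a submotive. The quotient $M'$ has graded space $A_{\le N}$, and its realization at each $\tau$ is $\Pi^N(X_\tau;a,b)$.

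This realization, with its graded space, depends only on $\tau|_F$. By (B5) again, the identity of $A_{\le N}$ defines isomorphisms $g^*M'\cong M'$ for $g\in\mathrm{Gal}(F'/F)$. They form a descent datum, which is effective since the coefficients are rational. The descended motive has graded pieces $A_n(n)$ with trivial Galois action, so it is mixed Tate over $F$.\qed

\medskip
{\bf Proof of Theorem \ref{A}.} (1) We may assume that there is a nonconstant unit $f$. The hypothesis says that $\gr^W_4H^2(X)=0$, so $R=V\otimes V$ by the proof of Lemma \ref{res}. Thus all units lie in the algebraic closure $L$ of $F(f)$ in $F(X)$.

Let $C$ be the smooth projective curve with function field $L$. Since $X$ is normal, $\cO(X)$ contains the integral closure of $F[f^{\pm1}]$ in $L$. This gives a morphism $p:X\to C$ with open image $U$. The curve $C$ has genus zero by $(*)$, and it has the rational point $p(a)$.

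Pull-back identifies $V(U)$ with $V$. The second condition in $(*)$ then shows that Galois fixes all degree zero divisors supported on $C\setminus U$, so $U$ is a split line. Both $A(X)$ and $A(U)$ are the tensor algebra on $V^*$. Hence $\Pi^N(X;a,b)\cong\Pi^N(U;p(a),p(b))$, which is motivic.

(2) and (3). For a nonconstant unit $f$, some ratio $f(x)/f(a)$ with $x\in X(\bar F)$ is not a root of unity. As $V$ is finite dimensional, there are points $x_1,\dots,x_s$ for which $f\mapsto(f(x_i)/f(a))_i$ is injective on $V$. Some morphism $\PP^1\to\bar X_{\bar F}$ passes through $a,b,x_1,\dots,x_s$ \cite[IV.3.9]{K}. It gives a chain that detects units, and Proposition \ref{chain} applies.\qed

\begin{rem}
Proposition \ref{chain} also applies to varieties that are not uniruled. Take the elliptic surface $y^2=x^3+x^2+h(t)^2-36$, where $h\in\Q[t]$ is general of large degree with $h(0)=6$.The section $(3,h(t))$ meets the nodal fiber $t=0$ in a point of infinite order, since $(y+x)/(y-x)=3$ there. Let $X$ be any open subset over a number field that meets this fiber and satisfies $(*)$. The fiber and almost all multiples of the section have a connected, Zariski dense union in $X$. So (2) applies to any two rational points of that union.
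\end{rem}

\begin{rem}
By the theorem of Kupers, Rudenko and Sierra \cite[Corollary B]{KRS}, the elements of $\chi_F$ given by Theorem \ref{A}(2) are linear combinations of motivic multiple polylogarithms over $F$ itself.
\end{rem}

\section{An Obstruction in Weight Three}

Let $K$ be a field of characteristic zero. Put
$$J=\ker(K^*\otimes K^*\to H^2(K,2)),\qquad S(K)=(J\otimes K^*)\cap(K^*\otimes J),$$
and put $I(K)=H^1(K,2)\cdot K^*\subset H^2(K,3)$. Choose a linear map $z:K^*\to\N^1(1)$ giving representative cocycles. Then choose a linear map $y:J\to\N^1(2)$ with $dy=zz$. Here a product of maps is applied to the tensor factors in order.

\begin{defn}
For $\sigma\in S(K)$, let $m(\sigma)\in H^2(K,3)/I(K)$ be the class of the cocycle $(yz+zy)(\sigma)$.
\end{defn}

This does not depend on the choices. Changing $y$ adds an element of $I(K)$. If $z'=z+du$, we may take $y'=y+uz'-zu$, and then
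$$y'z'+z'y'-yz-zy=d(uy'-yu).$$
So $m$ is natural in $K$, and can be computed in any DGA that receives a quasi-isomorphism from $\N_K$. By graded commutativity we may, and do, take $y$ to vanish on symmetric tensors.

We use the following case of the main results of Bolbachan \cite{Bo}. His complex is spanned by pairs $(Y,g_1\wedge\dots\wedge g_n)$, where $Y$ is a $K$-variety and the $g_i$ are nonzero rational functions. It is a DGA under the product of varieties. Sending a cycle to itself with its coordinate functions is a quasi-isomorphism from $\N_K$ to it. Put
$$\rho(u)=\bigl(\PP^1,\ t\wedge(1-t)\wedge(1-u/t)\bigr),\qquad d\rho(u)=\pm\,u\wedge(1-u).$$
Then every class in $H^2(K,3)$ is represented by a sum
\begin{equation}\label{bol}
\sum\rho(u_i)c_i,\qquad c_i\in K^*,\qquad\sum u_i\wedge(1-u_i)\wedge c_i=0.
\end{equation}

\begin{lem}\label{onto}
The map $m$ is onto.
\end{lem}
{\bf Proof.} Let $\xi$ be represented by (\ref{bol}). Put
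$$j_i=u_i\otimes(1-u_i)-(1-u_i)\otimes u_i,\qquad T=\sum j_i\otimes c_i,\qquad T'=\sum c_i\otimes j_i,$$
and $\sigma=T-T'$. The three cyclic permutations of $T$ have sum zero. Writing $s_{12},s_{23}$ for the transpositions of slots, we obtain
$$(1-s_{12})\sigma=3T,\qquad(1-s_{23})\sigma=-3T'.$$
Since $J$ contains the symmetric tensors, $\sigma\in S(K)$. Compute $m$ in Bolbachan's algebra, with $z$ the identity. The two equations give $m(\sigma)=3\sum y(j_i)c_i$. Now $y(j_i)$ differs from $\pm2\rho(u_i)$ by a cocycle, so $m(\sigma)=\pm6\xi$.\qed

\begin{lem}\label{const}
Let $K$ be the function field of a variety over an algebraically closed field $k$. If $\tau\in S(K)$ maps to zero in $(K^*/k^*)^{\otimes3}$, then $m(\tau)$ comes from $H^2(k,3)$.
\end{lem}
{\bf Proof.} For $j=\sum f\otimes g\in J$ and $h\in K^*$, the shuffle
$$j*h=\sum(f\otimes g\otimes h+f\otimes h\otimes g+h\otimes f\otimes g)$$
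lies in $S(K)$, and $m(j*h)=y(j)z(h)+z(h)y(j)=0$. We shall subtract shuffles from $\tau$ until it lies in $S(k)$.

Write $K^*=k^*\oplus V_1$. Index the components of tensors by words in $0$ and $1$, where $0$ stands for $k^*$ and $1$ for $V_1$. Taking residues, as in Lemma \ref{res}(1), shows:
\begin{equation}\label{sym}
\mbox{if $j\in J$ and $j_{11}=0$, then $j_{01}$ is the transpose of $j_{10}$.}
\end{equation}

We have $\tau_{111}=0$. The part of $\tau$ with last slot in $k^*$ has the form $\sum j_i\otimes c_i$ with $j_i\in J$. Subtracting $\sum j_i*c_i$ makes $\tau_{110}=0$. Applying (\ref{sym}) to the last two slots and then to the first two gives $\tau_{101}=\tau_{011}=0$.

The part of $\tau$ with last slot in $V_1$ is now $\sum j_i'\otimes v_i$, with $j_i'\in J\cap(k^*\otimes k^*)$. Subtracting $\sum j_i'*v_i$ makes $\tau_{001}=0$ and preserves the earlier vanishing. By (\ref{sym}) again, $\tau_{010}=\tau_{100}=0$. So $\tau\in(k^*)^{\otimes3}$, and $\tau\in S(k)$ by Lemma \ref{fields}.\qed

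\medskip
The Kummer matrix $e$ of a MHTS and the symbol of a framing are recalled in (B4).

\begin{lem}\label{obs}
Let $K\subset\C$. Suppose that a MHTS is motivic over $\C$ and that its Kummer matrix has entries in $K^*$. Then the symbol of any $2$-framing lies in $J$. The symbol $\sigma$ of any $3$-framing lies in $S(K)$, and $m(\sigma)=0$.
\end{lem}
{\bf Proof.} The motive is given by a flat matrix $\Gamma$ over $\N_\C$ with $[\Gamma_1]=e$. Write $z(e)=\Gamma_1+du$ and $g=1+u$. The matrix $g^{-1}\Gamma g+g^{-1}dg$ is again flat, so we may assume $\Gamma_1=z(e)$.

The equation $d\Gamma_2=-\Gamma_1\Gamma_1$ shows that the entries of $e\otimes e$ vanish in $H^2(\C,2)$. By Lemma \ref{fields} they lie in $J$. This gives the first assertion, and also $\sigma\in S(K)$.

Now $\Gamma_2=-y(e\otimes e)+\beta$, where $\beta$ is a matrix of cocycles over $\C$. The next equation reads
$$d\Gamma_3=(yz+zy)(e\otimes e\otimes e)-z(e)\beta-\beta z(e).$$
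So the class of $(yz+zy)(\sigma)$ maps into $H^1(\C,2)\cdot K^*$. It lies in $I(K)$ by Lemma \ref{fields}.\qed

\begin{prop}\label{key}
Let $\bar X$ be as in Theorem \ref{D} and put $L=\C(\bar X)$. If $\Pi^3(X;a,b)$ is motivic over $\C$ for all sufficiently small open $X\subset\bar X$ and all $a,b$, then
$$H^2(L,3)=H^2(\C,3)+I(L).$$
For $\bar X=\PP^2$, the same conclusion follows from statement (4) of Theorem \ref{C}.
\end{prop}
{\bf Proof.} Let $\xi\in H^2(L,3)$. Choose a countable algebraically closed field $k\subset\C$ over which $\bar X$ and $\xi$ are defined, and put $K=k(\bar X)$. By Lemma \ref{onto}, $\xi=m(\sigma_0)$ modulo $I(K)$ for some $\sigma_0\in S(K)$.

Take a small open $X$ over $k$ on which all functions occurring in $\sigma_0$ are units. The image $w\in V^{\otimes3}$ of $\sigma_0$ is integrable, since $d\log$ kills $J$. Fix $a\in X(k)$. Enlarge $k$, and with it $K$, so that the Kummer matrix of $\Pi^3(X;a,a)$ has entries in $k^*$. Then choose $b\in X(\C)$ generic over $k$. Evaluation at $b$ embeds $K$ in $\C$.

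By formula (\ref{kummer}) of Appendix B, the Kummer matrix of $\Pi^3(X;a,b)$ has entries in $K^*$. Modulo $k^*$ it is right multiplication by $\omega$. Hence the symbol $\sigma$ of $\I_X^{\mathcal H}(a;w;b)$ has image $w$ in $(K^*/k^*)^{\otimes3}$.

Under the first hypothesis, Lemma \ref{obs} gives $\sigma\in S(K)$ and $m(\sigma)=0$. Under the second, there is a framed motive over $F=K$ with symbol $\sigma$, and we apply Lemma \ref{obs} to its realization instead. In both cases Lemma \ref{const}, applied to $\sigma_0-\sigma$, gives $\xi\in H^2(k,3)+I(K)$.\qed

\medskip
{\bf Proof of Theorem \ref{C}.} Theorem \ref{B} shows that (1) implies (2), and (2) clearly implies (3) and (4).

Assume (3) or (4), and put $L=\C(s,t)$. Since $H^0(-,1)=0$ for fields, localization gives $H^1(L,2)=H^1(\C,2)$. So Proposition \ref{key} shows that all residues of classes in $H^2(L,3)$ are constant.

The function field of any complex curve $D$ is the residue field of a closed point of $\A^1_{\C(s)}$. By localization and homotopy invariance, the residue map $H^2(L,3)\to H^1(\C(D),2)$ is onto. Hence $H^1(\C(D),2)=H^1(\C,2)$.

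Now let $D$ be a curve over an algebraically closed field $k\subset\C$, and let $\alpha\in H^1(k(D),2)$. Subtract from $\alpha$ its value at a $k$-point. The difference vanishes over $\C(D)$, so it vanishes by Lemma \ref{fields}. Thus $H^1(k',2)=H^1(k,2)$ whenever $k'$ has transcendence degree one over $k$. Induction on the transcendence degree, starting from $\bar\Q$, gives $(\Rig_2)$.\qed

\medskip
{\bf Proof of Theorem \ref{D}.} The conditions are sufficient by Theorem \ref{B}.

Suppose that all the $\Pi^2(X;a,b)$ are motivic, and let $\xi\in H^2(\C(\bar X),2)$ have no residues. Write $\xi=\sum\{f_i,g_i\}$, and take $X$ on which the $f_i,g_i$ are units. The absence of residues does not depend on the smooth compactification. So $w=\sum f_i\otimes g_i$ is integrable by Lemma \ref{res}(2).

Choose $k,a,b$ as in the proof of Proposition \ref{key}. By Lemma \ref{obs}, the symbol of $\I_X^{\mathcal H}(a;w;b)$ is an element of $J$ with image $w$ modulo constants. Hence $\xi\in k^*\cdot K^*$, and $\xi$ is constant by Lemma \ref{res}(1). This is $(U_2)$.

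Finally, suppose that $\Pi^3$ is motivic for all open subsets of all $\bar X$. Its quotient $\Pi^2$ by the last step of the weight filtration is then motivic, which gives $(U_2)$. Theorem \ref{C} gives $(\Rig_2)$. So for $L=\C(\bar X)$, Proposition \ref{key} becomes
$$H^2(L,3)=H^2(\C,3)+H^1(\C,2)\cdot L^*,$$
and $(U_3)$ follows from Lemma \ref{res}(1).\qed

\appendix
\section{Flat Matrices and the Bar Construction}

Let $\cZ$ be a commutative DGA with Adams grading, and let $E=\oplus E_n$ be a finite dimensional graded vector space. A \emph{flat matrix} on $E$ is a sum
$$\Gamma=\sum_{r\ge1}\Gamma_r,\qquad\Gamma_r\in\bigoplus_n\mathrm{Hom}(E_n,E_{n+r})\otimes\cZ^1(r),\qquad d\Gamma+\Gamma\Gamma=0.$$
Matrices act on the right of $E$ and on the left of $E^*$. For $Y$ smooth and quasi-projective over $F$, let $\cT(Y)$ be the category of iterated extensions of the $\Q(n)$ in Voevodsky's category over $Y$. We use three facts.

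\smallskip
(A1) There is a commutative DGA of cycles $\cZ_Y$, contravariant in $Y$, with $H^i(\cZ_Y(r))=H^i(Y,r)$. A flat matrix over it defines an object of $\cT(Y)$ with graded pieces $E_n(n)$, compatibly with pull-back. The extensions between adjacent pieces are given by $[\Gamma_1]$. This is Spitzweck's representation theorem, in the form of \cite{L2}.

\smallskip
(A2) Over a field the same theorem holds for $\N_F$, and every object of $\cT(F)$ comes from a flat matrix over $\N_F$ \cite{L1}. The entries of $T=\sum_k[\Gamma|\cdots|\Gamma]$, with $k$ factors in the $k$-th term, are cocycles of degree zero in $B(\N_F)$. They satisfy $\Delta T=T\otimes T$, so they make $E$ a comodule over $\chi_F$. A framing selects an entry of $T$.

\smallskip
(A3) Hodge realization is a tensor functor to the derived category of mixed Hodge modules, compatible with pull-back \cite{T}. It sends $\cT(Y)$ to admissible unipotent variations, and the extension defined by a unit to its Kummer variation. We fix signs so that the monodromy of the latter is the winding number.

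\section{Mixed Hodge--Tate Structures}

An $n$-framing of a MHTS $H$ is a pair $v\in\gr_0H$, $\hat v\in(\gr_{-2n}H)^*$. Equivalence of framed structures is generated by the morphisms that respect the frames.

\smallskip
(B1) The space $\Pi^N(X;a,b)$ is spanned by the homotopy classes of paths from $a$ to $b$, modulo the $(N+1)$-st power of the augmentation ideal. Under $(*)$ it is a MHTS with $\gr_{-2n}=A_n(n)$ for $n\le N$. Morphisms of varieties and composition of paths give morphisms of Hodge structures, and composition induces the product of $A$. See \cite{H} and \cite[\S\S12--13]{De}. The frames of $\I^{\mathcal H}_X(a;w;b)$ are $1$ and $w$.

\smallskip
(B2) Let $\mathbb V$ be an admissible unipotent variation killed by the $(N+1)$-st power of the augmentation ideal. Then parallel transport $\mathbb V_a\otimes\Pi^N(X;a,b)\to\mathbb V_b$ is a morphism of Hodge structures \cite{HZ}.

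\smallskip
(B3) The spaces $F^p\cap W_{2p}$ split the weight filtration of a MHTS over $\C$, functorially. So a substructure is determined by its associated graded subspace.

\smallskip
(B4) The extensions between adjacent graded pieces of a MHTS form its \emph{Kummer matrix} $e$, with entries in $\mathrm{Ext}^1(\Q(0),\Q(1))=\C^*$. It commutes with morphisms and acts as a derivation on tensor products. The \emph{symbol} of an $n$-framing is the corresponding entry of $e^{\otimes n}$. It lies in $(\C^*)^{\otimes n}$ and is invariant under equivalence.

On $\Pi^1(X;a,b)$, the Kummer matrix sends $1$ to $\sum x_j\otimes f_j(b)/f_j(a)$. Applying $e$ to the composition $\Pi^N(X;a,a)\otimes\Pi^N(X;a,b)\to\Pi^N(X;a,b)$ therefore gives, for $u\in A_{\le N}$,
\begin{equation}\label{kummer}
u\,e_{a,b}=u\,e_{a,a}+\sum_jux_j\otimes\frac{f_j(b)}{f_j(a)}.
\end{equation}

\smallskip
(B5) Let $F$ be a number field, so that $\cT(F)$ is abelian, and let $M,M'\in\cT(F)$. Suppose a graded subspace of $\gr\,M$ comes from a Hodge substructure for every embedding of $F$. Then it comes from a submotive. Likewise, a graded map $\gr\,M\to\gr\,M'$ that comes from a morphism of Hodge structures for every embedding comes from a unique morphism of motives. This consequence of Borel's theorem is \cite[Proposition 2.14]{DG}.

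\end{document}
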